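# Complex bounds for real maps via Julia's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Clark, van Strien and Trejo on complex bounds for analytic and $C^3$ interval maps. It covers all combinatorics and critical points of all integer orders, with universal constants. The new ingredient is a strict form of Julia's inequality. It shows that a complex backward orbit cannot stay away from a real interval for long unless the real map has a periodic attractor.

## 1. The theorem

Let $f$ be a $C^3$ self-map of $[0,1]$ with $b$ critical points, all interior. Near a critical point $e$ we assume $f=f(e)\pm h_e^{\ell}$, where $\ell=\ell_e\ge2$ is an integer and $h_e$ is a local $C^3$ diffeomorphism with $h_e(e)=0$. Let $c$ be a persistently recurrent critical point, so that $\omega=\omega(c)$ is an infinite minimal set. As in [CST], we choose $c$ of even order if $\omega$ contains such a point.

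If $f$ is analytic, extend it holomorphically. Otherwise take any real-symmetric $C^1$ extension whose local diffeomorphisms $g$ (the $h_e$, and $f$ away from the critical points) satisfy
$$g(u+iv)=g(u)+ivg'(u)-\tfrac12v^2g''(u)+O(|v|^3),\qquad \bar\partial g=O(v^2).\tag{1}$$
The formula without its error term, glued by a partition of unity, gives such an extension.

A constant is *beau* if it depends only on the number and orders of the critical points and on previously chosen constants. "Bounded" and "definite" refer to beau constants. All statements concern intervals below a size that may depend on $f$ and on these constants, and $o(1)$ tends to zero with that size. To prove a bound, we may therefore take a sequence of maps and intervals, each as small as we please for its map, and prove boundedness along a subsequence.

An open interval $A$ is *nice* if the orbits of its endpoints avoid it. We write $\mathcal L_x(A)$ for the first entry domain containing $x$. The *landing domain* $\hat{\mathcal L}_x(A)$ is $A$ if $x\in A$, and $\mathcal L_x(A)$ otherwise. Only domains meeting $\omega$ are considered.

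A *box mapping* $F:\mathcal U\to\mathcal V$ is a map between finite unions of Jordan disks with disjoint closures. It sends each component of $\mathcal U$ properly onto a component of $\mathcal V$. Each component of $\mathcal U$ equals, or is compactly contained in, a component of $\mathcal V$.

- A component $V$ is *$\rho$-nice* if $\operatorname{mod}(V\setminus\overline U)\ge\rho$ for its return domains $U$.
- It is *$\rho$-free* if there are puzzle pieces $V^-\subset V\subset V^+$ such that both annuli have modulus at least $\rho$ and $V^+\setminus V^-$ misses $\omega$.
- $F$ is *$\rho$-extendible* if each branch $U\to V$ extends without new critical points to a branched covering $U^+\to V^+$, where $\operatorname{mod}(V^+\setminus\overline V)\ge\rho$. We require $U^+\subset V_1$ if $U\Subset V_1$, and $U^+=V_1^+$ if $U=V_1$.
- A domain $U$ has *$\rho$-bounded geometry* if it contains a disk of radius $\rho\operatorname{diam}U$.

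The Poincaré disk $D_\theta(H)$ consists of $H$ and the points from which $H$ is seen under an angle greater than $\theta$. An interval $G$ is *$\rho$-well inside* $H$ if both components of $H\setminus G$ have length at least $\rho|G|$.

**Theorem A.** *Suppose $f$ is at most finitely renormalizable at $c$, and let $(I_n)$ be the enhanced nest. Let $I$ be $I_n$, or its landing domain at another critical point of $\omega$, and put $\hat I=\bigcup_{e\in\mathrm{Crit}(f)\cap\omega}\hat{\mathcal L}_e(I)$. For large $n$, the first return map to $\hat I$ extends to a real-symmetric $(1+o(1))$-quasiregular box mapping $F:\mathcal U\to\mathcal V$ with $\mathcal V\cap\mathbb R=\hat I$. For beau $\rho,\theta>0$:*

1. *Each branch has at most one critical point, which is a critical point of $f$.*
2. *The components of $\mathcal V$ are $\rho$-nice and $\rho$-free, and $F$ is $\rho$-extendible.*
3. *Each component $W$ of $\mathcal U$ or $\mathcal V$ has $\rho$-bounded geometry. It lies in some $D_\theta(H)$, where $W\cap\mathbb R$ is $\rho$-well inside $H$ and $H\setminus W$ misses $\omega$.*

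A *periodic interval* is a nice interval $I\ni c$ with $\mathcal L_c(I)=I$. These are the intervals $I^\infty$ of [CST].

**Theorem B.** *Suppose $f$ is infinitely renormalizable at $c$. The return map to any small periodic interval $I$ extends to a real-symmetric $(1+o(1))$-quasiregular polynomial-like map $F:U\to V$, with all branching coming from the critical points in the cycle of $I$. For beau $\rho,C$, we have $\operatorname{mod}(V\setminus\overline U)\ge\rho$ and $\operatorname{diam}V\le C|I|$, and $U$ has $\rho$-bounded geometry. The same holds for the other intervals of the cycle.*

The branches of $F$ are iterates of $f$, so they are holomorphic when $f$ is analytic. Together these are the main theorems, 1.1 and 1.2, of [CST].

### Previous work and what is new

Sullivan [Su] proved complex bounds for unimodal maps with bounded combinatorics. Arbitrary unimodal combinatorics was treated by Levin–van Strien [LvS1], Graczyk–Świątek [GS] and Lyubich–Yampolsky [LY]. Multimodal results for even critical orders are due to Smania [Sm], Shen [Sh] and Kozlovski–Shen–van Strien [KSS]. A single inflection point was treated in [LvS2].

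The only proof of the full theorem that I know is [CST]. It takes over a hundred pages and also uses the complex estimates of [KSS]. For analytic, finitely renormalizable maps, its last part can be replaced by [KvS], which rests on the Kahn–Lyubich covering lemma. Recently Levin [L] gave a short proof of Sullivan's bounded unimodal case.

The new result here is the Return Lemma of §4. It replaces the complex analysis of central and saddle-node cascades, the induction on combinatorial depth, and the distinction between bounded and big geometry. We use no lemma of [CST] and no earlier complex bounds. The dynamical input is the real and combinatorial list (R0)–(R5) below, on which [CST] also builds.

Several ideas are borrowed:

- Poincaré disks come from [Su], and their near-invariance from [dFdM, GSS].
- The closing argument in §4 is in the spirit of Pliss's lemma and [P].
- The trimming in §5 is a variant of the intersection trick of [LvS2].
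- The ladder in §6 resembles the generalized enhanced nest of [CST].
- The passage from a compact little Julia set to a polynomial-like map appears in [McM, LY], and for limit maps in [L].

## 2. Real tools

A *chain* along an orbit $x_0,\dots,x_n$ in $\omega$ is a sequence of open intervals in which $H_j$ is the component of $f^{-1}(H_{j+1})$ containing $x_j$. We call $H_0$ a *pullback* of $H_n$ of *depth* $n$. The *order* is the number of $j<n$ for which $H_j$ contains a critical point. Pullbacks of a nice interval are nice, and are nested or disjoint. A nice interval is *$\rho$-nice* if its return domains are $\rho$-well inside it.

We quote the following results. Their constants are beau.

**(R0)** [dMvS, Ch. IV; vSV] There are no wandering intervals, and non-repelling cycles have bounded period. Consequently all periodic points near $\omega$ are repelling, and pullbacks of small intervals are uniformly small. In particular, chains meet only critical points of $\omega$.

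**(R1)** (Koebe principle [vSV, Theorem C; LS].) Let $G_j\subset H_j$ be chains, with $(H_j)$ of bounded order. If $G_n$ is $\rho$-well inside $H_n$, then $G_0$ is $\rho'$-well inside $H_0$, where $\rho'\to\infty$ as $\rho\to\infty$. If the order is zero, the distortion of $f^n|G_0$ is bounded, and tends to $1$ as $\rho\to\infty$.

**(R2)** (Macroscopic Koebe principle [vSV, Theorem C(1) and erratum].) If a nice interval $A'$ is well inside a nice interval $A$, then $\hat{\mathcal L}_x(A')$ is well inside $\hat{\mathcal L}_x(A)$ for all $x\in\omega$.

For nice $A\ni c$, put $A^0=A$ and $A^{k+1}=\mathcal L_c(A^k)$. Call $A$ *terminating* if $\omega\cap A\subset A^1$. In that case the interior of $\bigcap A^k$ is periodic.

**(R3)** [vSV, Theorem A] Let $m(1)<m(2)<\cdots$ be the indices $m$ for which the first return of $c$ to $A^{m-1}$ misses $A^m$. Then $A^{m(2)+1}$ is well inside $A^{m(2)}$.

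**(R4)** [vSV, Lemmas 2, 3] There is $\rho>0$ such that either $A^1$ is $\rho$-well inside $A$, or the chain pulling $(1+2\rho)A^1$ back along the first return of $c$ to $A$ has bounded intersection multiplicity.

**(R5)** [KSS, Lemma 8.2] For nice $A\ni c$ there is a pullback $\mathcal B(A)\ni c$, of some depth $\nu$ and of order at most $b^2$, such that
$$\omega\cap\mathcal B(A)\subset\mathcal A(A):=\text{the component of }f^{-\nu}(\mathcal L_{f^\nu(c)}(A))\text{ containing }c.$$
This is a purely combinatorial consequence of persistent recurrence.

The *enhanced nest* [KSS] is $I_{n+1}=\Gamma^{5b}\mathcal B\mathcal A(I_n)$. Of the smallest successor $\Gamma(A)\ni c$ we need only two facts, both immediate from its definition. It is a pullback of $A$ of bounded order, and it lies in $\hat{\mathcal L}_c(\mathcal L_y(A))$ for every $y\in\omega$.

Call a pair $H'\subset H$ *free* if $H$ is nice and all its return domains lie in $H'$. The pair $\mathcal A(A)\subset\mathcal B(A)$ is free. Since critical values lie in $\omega$, a free pair pulls back to free pairs, and the two chains contain the same critical points.

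Call a chain *$N$-tame* if its order is at most $N$ and $\sum|H_j|^2\le N\max|H_j|$. This sum is then $o(1)$. Chains of bounded intersection multiplicity, such as first entry chains, are tame.

**Lemma 1.** *Let $A$ be $\rho$-nice and let $H$ be a pullback of bounded order. Every pullback $H'\subsetneq H$ of $A$ is well inside $H$, and the chain from $H$ to $A$ is tame.*

*Proof.* The iterate taking $H$ to $A$ takes $H'$ into a return domain, so (R1) gives the first claim. Hence, for a definite $\lambda<1$, the members of the chain contained in exactly $k$ others have length at most $\lambda^k\max|H_j|$. They are also disjoint. Sum over $k$. ∎

## 3. Julia's inequality

For real $x$ and non-real $z$, put
$$P(x,z)=\frac{|\operatorname{Im}z|}{|z-x|^2},\qquad \gamma(x,z)=|f'(x)|\,\frac{P(f(x),f(z))}{P(x,z)}.$$
The integral $\int_GP(x,z)\,dx$ is the angle under which $G$ is seen from $z$.

Let $z$ be close to $x$. Near a critical point $e$, we say that $z$ is *in the sector of $x$* if $|\arg(h_e(z)/h_e(x))|\le\pi/\ell_e$. Away from the critical points this is no condition.

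**Lemma 2.** *We have $\gamma(x,z)\le\gamma_0\exp(C_f|z-x|^2)$ in the following cases.*

- (a) *If $z$ is in the sector of $x$, with $\gamma_0=1$.*
- (b) *If moreover $|z-x|\ge\eta|x-e|$ for a critical point $e$, with a beau $\gamma_0(\eta)<1$.*
- (c) *If $|z-x|\ge L|x-e|$ for a large beau $L$, with $\gamma_0=1/2$, whatever the sector.*

*Proof.* Let $g$ be as in (1), $z=u+iv$ and $d=|z-x|$. Taylor's formula gives
$$|g(z)-g(x)|^2=d^2g'(x)g'(u)(1+O(d^2)),\qquad \operatorname{Im}g(z)=vg'(u)(1+O(d^2)).$$
So $\gamma=1+O(d^2)$ for $g$. Since $\gamma$ is multiplicative under composition, it remains to treat $z^\ell$, with $x=1$ by scaling.

For all $z$,
$$\gamma\le \ell^2|z|^{\ell-1}|z-1|^2/|z^\ell-1|^2 .$$
This tends to $0$ as $z\to0$ or $\infty$, which gives (c). For positive $z\ne1$ it is less than $1$, by the arithmetic–geometric mean inequality. In the sector $0<\arg z\le\pi/\ell$,
$$P(1,z)-\ell P(1,z^\ell)=\operatorname{Im}\Big(\frac{\ell}{z^\ell-1}-\frac1{z-1}\Big).$$
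The poles at $1$ cancel, so this function is bounded and harmonic. It vanishes on the positive axis and is positive on the other boundary ray. Thus $\gamma<1$ in the sector, which gives (a). Compactness gives (b). ∎

Let $\mathbb C_H=\mathbb C\setminus(\mathbb R\setminus H)$, and let $B_H(x,R)$ denote a hyperbolic ball in $\mathbb C_H$. By Koebe's theorem its inradius and diameter are comparable to $\operatorname{dist}(x,\partial H)$, with constants depending on $R$. Poincaré disks are the hyperbolic neighbourhoods of $H$.

**Lemma 3.** *Let $(H_j)_0^n$ be $N$-tame and let $y_j\in H_j$ be any real orbit. Let $W_j(R)$ be the pullback of $B_{H_n}(y_n,R)$ along this orbit.*

- (a) *$W_j(R)$ is a real-symmetric disk in $B_{H_j}(y_j,R')$, where $R'=R'(N,R)$. On it, $f^{n-j}$ is proper, of bounded degree and $(1+o(1))$-quasiregular.*
- (b) *For $r\le R$, the hyperbolic diameter of $W_j(r)$ in $W_j(2R)$ is bounded, and tends to $0$ with $r$. Also $W_j(r)$ contains a hyperbolic ball of $W_j(2R)$ about $y_j$ of definite radius, depending on $r$.*

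*Proof.* In Riemann coordinates, a proper $2$-quasiregular map between disks is a Blaschke product composed with a quasiconformal homeomorphism. For bounded degree, Mori's theorem then gives the estimates of (b) for preimages of balls. So it suffices to prove (a).

Consider first a chain of order zero. Choose $G_n\ni y_n$ well inside $H_n$ and a definite $\theta$ with $B_{H_n}(y_n,R)\subset D_\theta(G_n)$. Let $\theta_j$ be the angle under which the pullback $G_j$ is seen from the pullback $z_j$ of a point of this ball. As long as $\theta_j\ge\theta/2$, integrating Lemma 2(a) gives
$$\theta_j\ge\theta_{j+1}\exp(-C_{f,\theta}|H_j|^2).$$
The total loss is $o(1)$, so by continuity $W_j(R)\subset D_{\theta/2}(G_j)$ for all $j$. By (R1), $G_j$ is well inside $H_j$, so this disk lies in a bounded ball of $\mathbb C_{H_j}$.

At a critical step, apply the Blaschke product estimate to the power map and the preceding argument to $h_e$. There are at most $N$ such steps. Finally, by (1), the dilatation is $\exp O(\sum|H_j|^2)$. ∎

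**Limits.** Take a sequence of $N$-tame chains, and rescale the plane at time $j$ about $y_j$ by $\operatorname{diam}W_j(1)$. Let $R\to\infty$ slowly. Along a subsequence, the Riemann maps and Blaschke products above converge. Hence $f^n$ converges to a proper holomorphic map from a simply connected domain $U$ onto a slit plane. Any intermediate iterate $f^j$ converges to a nonconstant holomorphic map on $U$.

On the real line the convergence is $C^1$, by (R1). The limit is a composition of power maps and diffeomorphisms whose inverses are univalent on slit planes. Such diffeomorphisms have nonpositive Schwarzian derivative.

## 4. The Return Lemma

A complex orbit $(z_j)$ *follows* a chain $(G_j)$ if $z_j$ is close to $G_j$, and lies in the sector of $G_j$ whenever $G_j$ contains no critical point. The local form of $f$ gives two facts.

- Orbits in the pullbacks of a real-symmetric disk with real trace in $G_n$ follow $(G_j)$.
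- If $(z_j)$ follows $(G_j)$ and a real-symmetric disk contains $G_n$ and $z_n$, then its pullbacks contain the $z_j$.

**Return Lemma.** *Given $N$ there are $\delta$ and $R_*$, and given also $R$ there is $k_0$, with the following property. Let $T\ni c$ be a small interval and $X=B_T(c,N)\cap\mathbb R$. Let $(G_j)$ be a chain along $x_0,\dots,x_n\in\omega$, with $x_n\in X$. Suppose there are times $0=t_0<\dots<t_k=n$, with $k\ge k_0$, such that:*

- *the chain pulling $T$ back from time $t_{i+1}$ to time $t_i$ is $N$-tame, and its first member lies in $X$;*
- *$|G_{t_i}|\le\delta\operatorname{dist}(c,\partial T)$ for all $i$.*

*If $(z_j)$ follows $(G_j)$ and $z_n\in B_T(c,R)$, then $z_0\in B_T(c,R_*)$.*

*Proof.* Normalize $\operatorname{dist}(c,\partial T)=1$ and put $B=B_T(c,N+1)$. Then $X$ has bounded length and lies at a definite distance $\eta$ from $\mathbb C\setminus B$. Write
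$$\xi_i=x_{t_i},\qquad\zeta_i=z_{t_i},\qquad p_i=P(\xi_i,\zeta_i),\qquad F_i=f^{t_{i+1}-t_i}.$$
Call $i$ *outside* if $\zeta_i\notin B$. In that case $p_i\le1/\eta$.

*Step 1: one return.* If $\zeta_{i+1}\in B_T(c,R)$, Lemma 3 puts $\zeta_i$ in a bounded ball of $\mathbb C_H$ with $H\subset X$. So $\zeta_i\in B_T(c,R')$, and $X$ is seen from $\zeta_i$ under a definite angle. If $i$ is outside, it follows that $p_i\ge a(R)>0$.

Conversely, $p_i\ge a$ puts $\zeta_i$ in a disk of diameter $1/a$ tangent to $\mathbb R$ at $\xi_i$, and hence in $B_T(c,R(a))$.

It therefore suffices to prove the following.

> A run of consecutive outside indices, the largest of which has $p_i\ge a$, has length at most some $k(a)$.

Indeed, going backwards, $\zeta_i$ then enters $B$ within a number of steps depending on $R$. Afterwards it is always within a number of steps depending only on $N$ of its last visit to $B$.

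The number $k(a)$ found below does not depend on $f$. So we may shorten a longer run to its last $k(a)+1$ indices. By Lemma 3 and tameness, the error factors of Lemma 2 along this run multiply to $1+o(1)$.

*Step 2: a derivative bound.* We claim there are $\lambda<1$ and $\delta>0$, depending only on $N$, such that within the run
$$|F_i'(y)|\le\lambda^2\,\frac{p_i}{p_{i+1}}.\tag{2}$$
Here $y$ ranges over any interval about $\xi_i$ on which $|y-\xi_i|<\delta$ and $|F_i(y)-\xi_{i+1}|<\delta$.

Pull $(\xi_{i+1}-\delta,\xi_{i+1}+\delta)$ back to a chain $D_j\supset G_j$. The point $z_j$ lies outside the pullback of $B_T(\xi_{i+1},1)$. By Lemma 3(b), $\operatorname{dist}(z_j,D_j)\ge L|D_j|$ if $\delta$ is small.

If $D_j$ contains a critical point, Lemma 2(c) therefore applies at time $j$. If it does not, $z_j$ is in the sector of $D_j$ and Lemma 2(a) applies. At time $t_i$ we have $|\zeta_i-y|\ge\eta$ and $|y-c|\le|X|$, so (b) or (c) gives a definite gain. Multiplying,
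$$|F_i'(y)|\,P(F_i(y),\zeta_{i+1})\le(1+o(1))\,\gamma_0\,P(y,\zeta_i),$$
where $\gamma_0<1$ is independent of $\delta$. Replacing $y$ and $F_i(y)$ by $\xi_i$ and $\xi_{i+1}$ changes the two kernels by factors $1+O(\delta/\eta)$. This proves (2).

*Step 3: closing.* Call $i$ a *record* if $p_j\ge\lambda^{j-i}p_i$ for all $j\ge i$ in the run. For a record $i$, (2) and induction show that $F_{j-1}\circ\dots\circ F_i$ has derivative at most $\lambda^{j-i}$ in modulus on $[\xi_i-\delta,\xi_i+\delta]$. Two records with $|\xi_i-\xi_j|\le(1-\lambda)\delta$ would give an attracting cycle near $\omega$, contrary to (R0). So the number of records is bounded in terms of $N$.

The largest index of the run is a record. Let $j$ be a record with $p_j\ge a'$. If $[i,j)$ contains no record, the minimum of $\lambda^{-l}p_l$ over $l\ge i$ is attained at $j$. Hence
$$1/\eta\ge p_i\ge\lambda^{i-j}a'.$$
This bounds $j-i$ in terms of $a'$. It also gives $p_{i'+1}\ge a'$ for the preceding record $i'$, if there is one. By Step 1, $p_{i'}$ is then bounded below in terms of $a'$. Repeating this a bounded number of times bounds the length of the run. ∎

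The first hypothesis holds in particular when $c\in T^-\subset T$ is a free pair with $T^-$ well inside $T$, and the $t_i$ are the successive visits to $T$.

## 5. Proof of Theorem A

Small nice intervals about $c$ are now non-terminating. Discard finitely many terms of the nest, and measure depths from $I_0$.

### 5.1. The real nest

**Lemma 4.** *There is a beau $k_1$ such that for large $n$:*

- (a) *$I_{n+3}$ is well inside $I_n$.*
- (b) *If $H'\subsetneq H$ are pullbacks of $I_{n+k_1}$, then $H'_j$ is a pullback of $I_n$ for all $j\le\operatorname{depth}H$.*
- (c) *$I_n$ is $\rho$-nice. There are bounded-order pullbacks $I_n^\pm$ of $I_{n-1}$ such that $I_n^-\subset I_n$ and $I_n\subset I_n^+$ are free pairs, each interval well inside the next.*

*Proof.* We begin with (b), following [KSS, Lemma 8.3]. Let $r_n$ be the least return time of a point of $\omega$ to $I_n$. For a non-central return domain $Q$ of $I_n$ we have $I_{n+1}\subset\mathcal L_c(Q)$. Points of $\mathcal L_c(Q)$ visit $Q$ before returning, so $r_{n+1}\ge2r_n$. In particular $|I_n|\to0$, by (R0).

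In the chain from $I_{n+1}$ to $I_n$, if the member at time $t$ contains $I_{n+1}$, so does the member at time $t+r_{n+1}$. The order is bounded, so the chain has length at most $Cr_{n+1}$. Thus
$$\operatorname{depth}I_n\le2Cr_n\le r_{n+k_1}$$
for a beau $k_1$. The depths of $H'$ and $H$ differ by at least $r_{n+k_1}$, and the chain of $H'$ passes through $I_n$. This proves (b).

For (a), let $A=I_n$ and $m(0)=0$. We show inductively that $I_{n+i}\subset A^{m(i)}$. Take $y\in\omega$ in a non-central return domain $Q$ of $A^{m(i)}$. The orbit of $c$ needs at least $m(i+1)-m(i)$ returns to reach $Q$, so
$$I_{n+i+1}\subset\hat{\mathcal L}_c(\mathcal L_y(I_{n+i}))\subset\mathcal L_c(Q)\subset A^{m(i+1)}.$$
Now (R3) gives (a).

For (c), apply (b) to $H=I_{n+k_1}$ and a return domain $H'$. When the chain of $H$ reaches $I_{n-3}$, that of $H'$ is inside a landing domain of $I_n$. This domain is well inside $I_{n-3}$ by (a) and (R2). By (R1), $H'$ is well inside $H$.

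Finally, pull the free pairs $\mathcal A\mathcal A(I_{n-1})\subset\mathcal B\mathcal A(I_{n-1})$ and $\mathcal A(I_{n-1})\subset\mathcal B(I_{n-1})$ back along the chain of $I_n$. This gives $I_n^\pm$, and Lemma 1 gives the space between them. ∎

### 5.2. Complex pieces

Fix a large $m$ and put $T=I_m$, $T^+=I_m^+$. For a pullback $H$ of $T$, let $H^\sharp$ be the corresponding pullback of $T^+$.

By Lemma 3 there is a beau $\theta\le\pi/2$ such that, for each landing domain $H$ of $T$, the closed round disk with diameter $T$ pulls back into $D_\theta(H^\sharp)$. Put
$$\Lambda=D_{\pi-\theta}(T).$$
If $H\ne T$, then $H^\sharp$ is disjoint from $T^+$. The angles under which disjoint intervals are seen add up to at most $\pi$. So the pullback of $\overline\Lambda$ to $H$ misses $\overline\Lambda$.

To each pullback $H$ of $T$, with chain $H=H_0,H_1,\dots$, we attach a *piece* $\mathbf H$ by induction on depth. Put $\mathbf T=\Lambda$. Otherwise let $\mathbf H$ be the component containing $H$ of
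$$f^{-1}(\mathbf H_1)\quad\text{if }H\not\subset T,\qquad\qquad f^{-1}(\mathbf H_1)\cap\Lambda\quad\text{if }H\subset T.$$
We call the intersection with $\Lambda$ *trimming*. Components of an intersection of Jordan disks are Jordan disks (Kerékjártó), and the boundaries here avoid $\omega$. So $\mathbf H$ is a real-symmetric Jordan disk with real trace $H$. By induction, nested intervals have nested pieces.

Disjoint intervals $H,H'$ have pieces with disjoint closures. We have seen this when one of them is $T$. If $H_1$ and $H_1'$ are disjoint, use induction. If $H_1'\subset H_1$, the two pieces lie in distinct components of $f^{-1}(\mathbf H_1)$, which have disjoint closures.

### 5.3. Deep pieces are not trimmed

Let $\delta,R_*$ be the constants of the Return Lemma for the intervals of the nest. By Lemma 4(a) and repeated use of (R2), landing domains of $I_{i+a}$ in $I_i$ are as deep inside $I_i$ as we wish, once $a$ is large. Choose a beau $a$ such that, with $J=I_{m+a}$:

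- every pullback of $B_J(c,R_*)$ along a landing chain of $J$ that starts in $T$ lies in $\Lambda$;
- every pullback of $I_{m+2a}$ in $J$ has length at most $\delta\operatorname{dist}(c,\partial J)$.

The first condition can be met because, by Lemma 3, such a pullback has diameter bounded by a constant times the length of the landing domain.

Put $E=I_{m+2a+1}$. Since $T\subset T^+$ is free, $E^\sharp\subset I_{m+2a}$. By Lemmas 1 and 3 there is a beau $R$ with
$$\mathbf E\subset\Omega':=B_{E^\sharp}(c,R)\subset\Omega:=B_{E^\sharp}(c,R+1)\subset B_J(c,R+1).$$
Let $k_0$ correspond to $R+1$, and put $n'=m+2a+1+k_0$. For a pullback $H$ of $E$, let $\Omega'_H\subset\Omega_H$ be the corresponding pullbacks of these balls. Then $\mathbf H\subset\Omega'_H$.

If $H$ is a pullback of $I_{n'}$, its chain to $E$ visits $J$ at least $k_0+1$ times. Apply the Return Lemma to $J$ and the chain of $E^\sharp$. At the first visit to $J$, the pullback of $\Omega$ lies in $B_J(c,R_*)$. By the choice of $a$,
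$$\Omega_H\subset\Lambda\quad\text{for every pullback }H\subset T\text{ of }I_{n'}.\tag{3}$$
So no pullback $H$ of $I_{n'}$ is trimmed, and $f:\mathbf H\to\mathbf H_1$ is proper.

Now let $H'\subsetneq H$ be pullbacks of $I_{n'+k_1}$, with $H'$ of bounded order. By Lemma 4(b), (3) applies to $H'_j$ whenever $H_j\subset T$. Backward induction along the chain of $H$ gives $\Omega_{H'}\subset\mathbf H$. The map $\Omega_{H'}\to\Omega$ has bounded degree and dilatation, so
$$\operatorname{mod}(\mathbf H\setminus\overline{\mathbf H'})\ge\operatorname{mod}(\Omega_{H'}\setminus\overline{\Omega'_{H'}})\ge\rho.\tag{4}$$

### 5.4. The box mapping

Given a large $n$, choose $m$ so that $n=n'+k_1+1$. Let $\mathcal V$ consist of the pieces of the components of $\hat I$, and $\mathcal U$ of the pieces of the return domains of $\hat I$. All these intervals are bounded-order pullbacks of $I_n$. Each such interval $H$ comes with the corresponding pullbacks $H^\pm$ of $I_n^\pm$.

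By §5.2, (3) and (4), the return map extends to a box mapping. Its dilatation is $1+o(1)$ by Lemma 3. A return chain can contain a critical point only in its first member, which gives assertion 1.

Apply (4) to the return domains of each component, and to the triples $H^-\subset H\subset H^+$. This shows that the components of $\mathcal V$ are $\rho$-nice and $\rho$-free. Here the $\mathbf H^\pm$ are puzzle pieces of the box mapping for $I_{n-1}$ built from the same $\Lambda$. The pieces $\mathbf H^+$ give extendibility, because $H^+\subset I$ for each return domain $H$ of $I$. This is assertion 2.

Lemma 3 gives $\mathbf H\subset D_{\theta'}(H^\sharp)$ for a beau $\theta'$, and $H$ is well inside $H^\sharp$ by (R1).

It remains to prove bounded geometry. Let $H_t=T$, and choose $y\in H$ with $\operatorname{dist}(f^t(y),\partial T)$ comparable to $|T|$. If $c$ is even, any $y\in\omega\cap H$ will do, since $T$ and $I_m^-$ are nearly symmetric about $c$. Otherwise all critical points of $\omega$ are odd and $f^t:H\to T$ is onto.

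Take a disk about $f^t(y)$ of small but definite radius relative to $|T|$. By Lemma 3 its pullbacks have small hyperbolic diameter in $\mathbb C_{H_j}$, so they lie in $\Lambda$ whenever $H_j\subset T$. Its pullback to $y$ therefore lies in $\mathbf H$. Lemma 3(b), applied to the chain of $(1+2\rho)T$, and Koebe's theorem show that this pullback contains a disk of radius comparable to $\operatorname{diam}\mathbf H$. ∎

## 6. Proof of Theorem B

Now $c$ has even order. Let $\tau$ be the local involution at $c$ with $f\circ\tau=f$. An interval is *symmetric* if it is $\tau$-invariant.

### 6.1. Nearly periodic intervals

**Lemma 5.** *Take a sequence of symmetric nice intervals $A$ with $|A^1|/|A|\to1$, and rescale $A$ to $(-1,1)$. Let $\varphi=f^r$ be the branch $A^1\to A$. Along a subsequence, $\varphi$ converges near $[-1,1]$ to an even holomorphic map $\Phi$ with these properties.*

- (a) *$\Phi$ is nonconstant, has negative Schwarzian derivative, and has no attracting cycle in $[-1,1]$.*
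- (b) *Any limit $a\in[-1,1]$ of fixed points of $\varphi$ is repelling.*
- (c) *$\Phi^2$ has a critical point between such an $a$ and any other fixed point of $\Phi^2$ in $[-1,1]$.*

*Proof.* Use (R4) and the limits of §3. If the scale at time $0$ were much larger than $|A|$, the limit would be constant. A constant limit, or an attracting cycle, would give an attracting cycle of $f$ near $\omega$. The power map at $c$ makes the Schwarzian derivative strictly negative. This proves (a).

Put $\Psi=\Phi^2$ and suppose $\Psi'(a)=1$. Near $a$, the map $\varphi^2$ is increasing with only repelling fixed points, so it has exactly one. Hence $(\Psi(x)-x)(x-a)\ge0$ near $a$. This forces $\Psi''(a)=0\le\Psi'''(a)$, contradicting $S\Psi<0$, and proves (b).

If (c) failed, $\Psi'$ would have mean $1$ between the two fixed points, be at least $1$ at both, and exceed $1$ at $a$. It would have a positive local minimum, which $S\Psi<0$ forbids. ∎

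**Lemma 6.** *A periodic interval $J$ of period $r$ is well inside a symmetric interval $J^+$ of comparable size with the following properties. The chain pulling $J^+$ back through one period is tame, it contains only the critical points of the chain of $J$, and its first member $J^-$ is well inside $J^+$.*

*Proof.* By Lemma 5, the fixed endpoint $\beta$ of $J$ is uniformly repelling. So for a thin but definite collar, $J^-$ is well inside $J^+$, and $\varphi$ is an expanding diffeomorphism on each side of a somewhat wider collar. Tameness follows from (R4).

Suppose the member at time $j$ contains a critical point $e\notin J_j$. Then $f^{r-j}(e)\in\omega\cap J^+$ lies in another interval $J'$ of the cycle. The map $\varphi$ preserves $J'$ and $\partial J'$ and has a turning point in $J'$, so $J'$ does not lie in the wider collar. The endpoint of $J'$ facing $J$ must therefore be fixed, so it is $\beta$. Then $e$ lies on the $f^j(\beta)$ side of $J_j$, and hence in $f^j(J^-\setminus J)$. But $\varphi$ has no critical point in $J^-\setminus J$. ∎

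Distinct periodic intervals $I\subsetneq J$ have distinct periods. Otherwise their chains would contain the same critical points. Then $\varphi$ would map a component of $J\setminus I$ diffeomorphically onto itself, and would have a non-repelling fixed point.

### 6.2. A ladder

Start with a small periodic interval. Define a decreasing sequence of symmetric nice intervals, the *ladder*, in which $A$ is followed by $A'$ as below.

**(i) $A$ is periodic.** The return map $\varphi$ moves both extreme points of $\omega\cap A$ inwards. So it has a fixed point $\alpha$ between them with $\varphi'(\alpha)<-1$. Let $A'$ have endpoints $\alpha$ and $\tau(\alpha)$. By Lemma 5(b), in any limit $\alpha$ differs from $0$ and $\pm1$. Thus $A'$ is well inside $A$ and of comparable size.

**(ii) $A$ is not terminating.** Let $A'=\mathcal L_c(Q)$ for a non-central return domain $Q$. Then $\varphi(A')\subset A\setminus A'$. If $|A'|/|A|$ tended to $1$, the limit $\Phi$ would be constant. So $A'$ is well inside $A$.

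**(iii) $A$ is terminating but not periodic.** Let $J$ be the interior of $\bigcap A^k$. If $A\subset J^+$, put $A'=J$. Otherwise put $A'=A^1$. In the latter case $A'$ is well inside $A$. Indeed, $\varphi$ has no critical point in $A^1\setminus J$, so by Lemma 5(c), $|A^1|/|A|\to1$ would force $|J|/|A|\to1$.

In (ii), and in (iii) with $A'=A^1$, the chain from $A'$ to $A$ has bounded multiplicity and meets $A'$ only at its ends. It therefore carries return domains of $A'$ into landing domains of $A'$. By (R2) and (R1), $A'$ is $\rho$-nice.

Consequently, of two consecutive rungs at least one is periodic or $\rho$-nice, and each rung is well inside the one two steps above it.

If $A$ strictly contains a periodic interval $I$, then $A'\supset I$. In case (i) this holds because $\alpha\notin I$. In the other cases it holds because every pullback of $A$ at $c$ contains $I$. So every sufficiently small periodic interval is a rung.

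### 6.3. The little Julia sets

Let $I$ be a small periodic interval. Put $x_j=f^j(c)$, and let $G_j=\hat{\mathcal L}_{x_j}(I)$ be its periodic chain. Let $K_j\supset G_j$ be the set of points whose orbit follows $G_j,G_{j+1},\dots$ and eventually enters these intervals.

Put $A^*=A^+$ for a periodic rung $A$, and $A^*=A$ otherwise. Say that $A$ is *controlled* if the sets $K_j$ with $G_j\subset A$ have bounded hyperbolic diameter in $\mathbb C_{A^*}$. By Lemma 3, such bounds pull back along tame chains.

**Proposition 7.** *$I$ is controlled.*

*Proof. Step 1: a rung a bounded number of steps above $I$ is controlled.* By (R2), if $A$ is a large but beau number of steps above $I$, the intervals $G_j\subset A$ are as deep inside $A$ as we wish. Choose such an $A$ that is periodic or $\rho$-nice.

If $A$ is periodic, apply the Return Lemma with $T=A^+$, marking the multiples of its period. The orbits in question are eventually real, so we may take $k$ as large as we please. This controls $A$.

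Otherwise apply it with $T=\mathcal B(A)$. The free pair $\mathcal A(A)\subset T$ has definite space by Lemma 1, and the $G_j\subset T$ are deep inside $T$ by (R1). Then pull the bounds back along the landing chains of $T$. This again controls $A$.

It remains to pass from a controlled rung $A\ne I$ to $A'$. In cases (ii) and (iii), either $A'$ is a tame pullback of $A$ or $A\subset A'^*$, and we are done. So assume that $A$ is periodic of period $r$. Take a sequence, with the limit $\Phi$ of Lemma 5.

*Step 2: critical points are barriers.* Suppose that $G_j\subset A$ converges to $G$, and that $z\in K_j$ converges to a real point $y\notin G$. We claim that no iterate $\Phi^k$ has a critical point strictly between $G$ and $y$.

Since $A$ is controlled, $G$ and $y$ lie in the limit domain for the chain of $A^+$ of length $kr$. If the claim fails, take $y'$ between $y$ and the last such critical point. Let $L$ be the interval joining $G_j$ to $y'$, and let $i$ be the first time that $f^i(L)$ contains a critical point $e$.

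Then $f^i$ is a diffeomorphism on $L$, and $e$ separates $G_{j+i}$ from $f^i(y')$. The rescaled limit of $f^i$ is strictly monotone up to $y$. So $f^i(z)$ converges to a real point strictly beyond $e$. It is therefore outside the sector of $G_{j+i}$, a contradiction.

*Step 3: passing to $A'$.* By Lemma 5(c), $\Phi^2$ has no fixed point between $\alpha$ and its nearest critical point on the side of $0$. So preimages of that critical point converge to $\alpha$. Since $\Phi$ is even and reverses orientation at $\alpha$, critical points of iterates of $\Phi$ accumulate on both endpoints of $A'$ from both sides.

Let $G_j\subset A'$. By Step 2, the real limit points of $K_j$ lie in the closure of the limit of $A'$. If $A'=I$, this bounds $K_j$ in $\mathbb C_{I^+}$, as required. If $G_j$ stays away from $\partial A'$, these limit points lie in the open interval, which bounds $K_j$ in $\mathbb C_{A'}$.

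Finally, suppose $A'\ne I$ and $\operatorname{dist}(G_j,\partial A')\to0$. No $G_i$ has $\alpha$ as an endpoint, since then $I$ would have period $2r$ and equal $A'$. If the endpoint $g$ of $G_i$ facing $\alpha$ is close to $\alpha$, then $G_i$ lies between $g$ and $\varphi^2(g)$, because $\varphi^2(g)$ is also an endpoint of the cycle. Hence $|G_i|\le C\operatorname{dist}(G_i,\alpha)$.

So, given a small fixed $s$, the intervals $G_{j+r},G_{j+2r},\dots$ move away from $\alpha$ until some $G_{j+kr}$ lies entirely at distances between $s$ and $C's$ from it. Fix one-sided neighbourhoods of $\alpha$ on which $\Phi$ is expanding, and let $Z$ be the one containing $G_{j+kr}$. Choose $s$ so small that $Z$ contains a critical point of an iterate of $\Phi$ beyond distance $C's$.

By Step 2, $K_{j+kr}$ is bounded in $\mathbb C_Z$. The chain pulling $Z$ back to time $j$ has order zero. Its total length over one period decays geometrically, so it is tame. Its first member lies in $A'$. Thus $K_j$ is bounded in $\mathbb C_{A'}$. ∎

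### 6.4. The polynomial-like map

Take any sequence of maps and small periodic intervals $I$, rescaled to $(-1,1)$. By §3 and Lemma 6, along a subsequence the return maps converge to a proper holomorphic map
$$\Phi:U_\infty\to V_\infty=\mathbb C_{\lim I^+},\qquad U_\infty\subsetneq V_\infty,$$
whose critical values lie in $[-1,1]$.

The sets $\Phi^{-k}[-1,1]$ are connected and increase with $k$. Their points are limits of points of $K_0$, because the chain of $I^+$ has no extra critical points. By Proposition 7, their union has compact closure in $V_\infty$. Filling in the holes of this closure gives a continuum $K\subset U_\infty$ with $\Phi^{-1}(K)=K$.

Let $u$ be the harmonic function on the annulus $V_\infty\setminus K$ with values $0$ on $K$ and $1$ on $\partial V_\infty$. By the maximum principle, $u\circ\Phi>u$ on $U_\infty\setminus K$. So the real-symmetric Jordan disk $V=K\cup\{u<1/2\}$ satisfies $\Phi^{-1}(V)\Subset V$.

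This inclusion persists for the approximating return maps. Their moduli, diameters and shapes are therefore bounded along the subsequence, and their dilatations tend to $1$ by Lemma 3. Since the sequence was arbitrary, the bounds are beau.

For another interval $G_j$ of the cycle, pull both disks back to $G_j$ using Lemma 3. Their diameters are comparable to $|G_j|$, because the rescaled limit of $f^j$ is nonconstant on $[-1,1]$. ∎
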